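\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\def\R{\mathbb R}
\def\HH{\mathcal H}
\def\CC{\mathcal C}
\def\G{\mathcal G}
\def\LL{\mathcal L}
\def\A{\mathcal A}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ca}{Cap}
\DeclareMathOperator{\Fr}{Fr}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]

\begin{document}

\title[Large intersections, capacities and arbitrary measures]{Large intersection property for limsup sets: capacities and arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

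\begin{abstract}
Let $\mu$ be any Borel probability measure on a complete separable metric space, and let open sets $E_n$ lie in shrinking balls $B_n$ whose limsup set has full measure. We show that if the $\mu$-essential capacity of $E_n$ is at least a constant times $\mu(5B_n)$, then $\limsup E_n$ belongs to a class of sets of large capacity which is closed under countable intersections. We prove the same for Hausdorff content, and we characterise both classes by a necessary and sufficient condition. In an Ahlfors regular space the limsup set has the full capacity of every open set, with no loss in the exponent. The results are applied to obtain zero--full laws for the capacity of well approximable sets and of random covering sets, to answer a question of Kleptsyn and Quintino, and to treat self-similar measures with overlaps.
\end{abstract}

\maketitle

\section{Introduction}

In 1994, Falconer \cite{fal} found a class of $G_\delta$ subsets of $\R^d$ all of whose countable intersections have Hausdorff dimension at least a given number $t$. Negreira and Sequeira \cite{ns} built the corresponding classes $\G^t(X)$ in metric spaces with a doubling measure. Typical members of these classes are limsup sets, and they are usually recognised through a mass transference principle. One starts from balls $B_n$ whose limsup set has full measure, replaces each ball by a smaller open set $E_n$, and asks how large $\limsup E_n$ remains.

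Beresnevich and Velani \cite{bv} treated the case where the $E_n$ are balls. Koivusalo and Rams \cite{kr} and Zhong \cite{zh} allowed arbitrary open sets in Euclidean space, and Persson \cite{per} gave a version based on Riesz energies. In 2022, Hu, Li and Yang \cite[Theorem 1.1]{hly} carried Persson's result to compact spaces with an Ahlfors $s$-regular measure $\mu$, that is, with $\mu(B(x,r))\asymp r^s$ for $r\le\diam X$. They proved that $\limsup E_n\in\G^\lambda(X)$, where $\lambda$ is the supremum of those $t$ for which
\begin{equation}\label{hlycond}
\sup_{n\ge1}\frac{\mu(B_n)}{\mu(E_n)^2}\int_{E_n}\int_{E_n}\rho(x,y)^{-t}\,d\mu(x)\,d\mu(y)<\infty .
\end{equation}

The strongest results known to us are the following. For Ahlfors regular measures, He \cite{he1} showed that $\HH^f_\infty(E_n)\ge c\mu(B_n)$ gives both full Hausdorff $f$-measure and a large intersection property at the gauge $f$ itself. Eriksson-Bique \cite{eb} obtained lower bounds for Hausdorff content in any complete metric space, with a doubling function of balls in the role of $\mu$. Daviaud \cite{dav} allowed any probability measure on $\R^d$. He introduced the essential Hausdorff content and obtained a bound for the dimension, together with positive measure for an auxiliary gauge. See also \cite{he2} for dimension bounds under a quasi-self-conformality assumption.

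These results leave two things open. First, when $\mu$ is not doubling, they give neither the Hausdorff measure for a prescribed gauge nor a large intersection property at that gauge. Second, none of them reaches the capacity at the critical exponent, even for Lebesgue measure, although \eqref{hlycond} is a condition on capacities. Infinite $\HH^t$-measure does not imply positive $t$-capacity. Critical capacities have been estimated for particular limsup sets, by separate constructions, in \cite{kq,qu,br}. We settle both points with one argument.

Throughout, $(X,\rho)$ is a complete separable metric space and $\mu$ is an arbitrary Borel probability measure on $X$. Balls are open unless stated otherwise, and $cB(x,r)=B(x,cr)$.

\begin{dfn}
A gauge is a continuous, non-decreasing, unbounded function $f\colon[0,\infty)\to[0,\infty)$ which vanishes only at $0$ and satisfies $f(2r)\le Df(r)$ for a constant $D$ and all $r$. For a finite Borel measure $\nu$ put
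\[
\phi_f(\nu,y)=\int\frac{d\nu(x)}{f(\rho(x,y))},\qquad
I_f(\nu)=\int\phi_f(\nu,y)\,d\nu(y),\qquad
J_f(\nu)=\sup_{y\in X,\,r>0}\frac{\nu(B(y,r))}{f(r)} .
\]
The capacity and the Frostman capacity of $A\subset X$ are
\[
\Ca_f(A)=\sup_\nu\frac1{I_f(\nu)},\qquad \Fr_f(A)=\sup_\nu\frac1{J_f(\nu)},
\]
where $\nu$ runs over probability measures with compact support in $A$, and $\sup\varnothing=0$. For open $A$, the essential capacities $\Ca^\mu_f(A)$ and $\Fr^\mu_f(A)$ are defined in the same way, with the extra requirement $\nu\ll\mu$.
\end{dfn}

Let $\HH^f_\infty(A)$ be the infimum of $\sum f(r_i)$ over countable covers of $A$ by balls $B(x_i,r_i)$, and let $\HH^f$ be the associated Hausdorff measure. Following \cite{dav}, put
\[
\HH^{\mu,f}_\infty(A)=\inf\{\HH^f_\infty(A\setminus Z)\colon\mu(Z)=0\}.
\]
On open sets this is comparable to $\Fr^\mu_f$ (Lemma \ref{frost}). When $f(r)=r^t$ we write $t$ in place of $f$.

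\begin{dfn}
The class $\CC^f_\mu(X)$ consists of the $G_\delta$ sets $F\subset X$ such that
\[
\Ca^\mu_f(G\cap U)=\Ca^\mu_f(U)\qquad\text{for all open $G\supset F$ and all open $U$.}
\]
The class $\G^f_\mu(X)$ is defined in the same way with $\Fr^\mu_f$ in place of $\Ca^\mu_f$.
\end{dfn}

\begin{thm}\label{main}
Let $\{B_n\}_{n\ge1}$ be balls with radii tending to $0$ and $\mu(\limsup B_n)=1$. Let $E_n\subset B_n$ be open, let $f$ be a gauge and let $c>0$.
\begin{enumerate}
\item If $\Ca^\mu_f(E_n)\ge c\,\mu(5B_n)$ for all $n$, then $\limsup E_n\in\CC^f_\mu(X)$.
\item If $\HH^{\mu,f}_\infty(E_n)\ge c\,\mu(5B_n)$ for all $n$, then $\limsup E_n\in\G^f_\mu(X)$.
\end{enumerate}
\end{thm}

The factor $5$ cannot be replaced by $1$ (Remark \ref{star}). The next theorem says what membership of the two classes gives.

\begin{thm}\label{size}
The classes $\CC^f_\mu(X)$ and $\G^f_\mu(X)$ are closed under countable intersections. Let $U\subset X$ be open.
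\begin{enumerate}
\item If $F\in\CC^f_\mu(X)$, then $\Ca_f(F\cap U)\ge\Ca^\mu_f(U)$.
\item If $F\in\G^f_\mu(X)$, then $\HH^f_\infty(F\cap U)\ge(2D^4)^{-1}\HH^{\mu,f}_\infty(U)$. If moreover $\mu(B(x,r))/f(r)\to0$ as $r\to0$ for all $x$ in a subset of $U$ of positive measure, then $\HH^f(F\cap U)=\infty$.
\end{enumerate}
\end{thm}

A $G_\delta$ set therefore belongs to one of the classes exactly when the open sets defining it do. For open sets we have a complete criterion, in which no uniformity is required.

\begin{thm}\label{crit}
For an open set $G\subset X$ the following are equivalent.
\begin{enumerate}
\item[(a)] $G\in\CC^f_\mu(X)$.
\item[(b)] Whenever a compact set $S$ carries a probability measure $\sigma\ll\mu$ with $I_f(\sigma)<\infty$, we have $\inf\{\Ca^\mu_f(G\cap U)\colon U\supset S,\ U\text{ open}\}>0$.
\end{enumerate}
The same holds with $\G^f_\mu(X)$, $J_f$, $\Fr^\mu_f$ in place of $\CC^f_\mu(X)$, $I_f$, $\Ca^\mu_f$.
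\end{thm}

In an Ahlfors $s$-regular space, call a gauge $f$ \emph{subcritical} if $f(r)/r^t$ is non-increasing near $0$ for some $t<s$. The Riesz gauges $r^t$ with $0<t<s$ and the logarithmic gauges are subcritical. For these gauges the word ``essential'' can be dropped.

\begin{cor}\label{reg}
Let $X$ be compact, $\mu$ Ahlfors $s$-regular and $f$ subcritical. Let $B_n$, $E_n$ be as in Theorem \ref{main}, and suppose that $\Ca_f(E_n)\ge c\,\mu(B_n)$ for all $n$. Then $E=\limsup E_n$ belongs to $\CC^f_\mu(X)\cap\G^f_\mu(X)$, and for every non-empty open set $U$,
\begin{equation}\label{full}
\Ca_f(E\cap U)=\Ca_f(U),\qquad\HH^f(E\cap U)=\infty .
\end{equation}
In particular, this holds with $f(r)=r^t$ for every $t>0$ satisfying \eqref{hlycond}.
\end{cor}

So the hypothesis of Hu, Li and Yang gives full $t$-capacity, also at $t=\lambda$ when the supremum is attained. For balls, the hypothesis of Beresnevich and Velani does the same.

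\begin{cor}\label{balls}
Let $X$, $\mu$, $f$ be as in Corollary \ref{reg}, and let $r_n\to0$. If $\limsup B(x_n,f(r_n)^{1/s})$ has full measure, then $E=\limsup B(x_n,r_n)$ belongs to $\CC^f_\mu(X)\cap\G^f_\mu(X)$ and satisfies \eqref{full}.
\end{cor}

Remark \ref{compare} and Proposition \ref{ac} show how the theorems of \cite{hly,he1} and the dimension bound of \cite{dav} follow from our results. The setting of \cite{eb}, where the gauge may depend on the centre of the ball, is not contained in ours.

The rest of the paper runs as follows. Section 2 contains the facts on capacities and contents that we need. Section 3 contains the proofs of the results above. In Section 4 we apply them to well approximable points, where we answer a question from \cite{kq}, to random covering sets and to self-similar measures.

\section{Preliminaries}

We treat capacity and content together. The symbols $N$, $\|\cdot\|$, $\Gamma$, $\Gamma^\mu$, $\LL$ have one of two meanings:
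\[
\begin{array}{l|ccccc}
 & N(\nu)&\|\nu\|&\Gamma&\Gamma^\mu&\LL\\ \hline
\text{energy case}& I_f(\nu)&\sup_y\phi_f(\nu,y)&\Ca_f&\Ca^\mu_f&\CC^f_\mu(X)\\
\text{content case}& J_f(\nu)&J_f(\nu)&\Fr_f&\Fr^\mu_f&\G^f_\mu(X)
\end{array}
\]
In both cases $\|\cdot\|$ is monotone, subadditive and positively homogeneous, and $N$ is monotone and lower semicontinuous under weak convergence. Also $J_f(\nu)\le\sup_y\phi_f(\nu,y)$. We use freely that finite Borel measures on $X$ are inner regular by compact sets, and that the L\'evy--Prokhorov metric induces the weak topology on finite positive measures \cite[Chapters 7 and 8]{bog}.

\subsection{Potentials and capacities in metric spaces}
For open $U$, let $\A(U)$ be the convex set of finite measures $\nu\ll\mu$ with compact support in $U$ and $\|\nu\|\le1$. Put
\[
\gamma(U)=\sup\{\nu(X)\colon\nu\in\A(U)\}.
\]
Let $\nu\ll\mu$ be finite and non-zero. Restricting $\nu$ to compact subsets of $U$ shows that
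\begin{equation}\label{test}
\gamma(U)\ge\frac{\nu(U)}{\|\nu\|},\qquad\Ca^\mu_f(U)\ge\frac{\nu(U)^2}{I_f(\nu)} .
\end{equation}
The first inequality implies that $\gamma$ is countably subadditive on open sets. The next lemma is a form of the classical weak maximum and continuity principles, see \cite{lan}.

\begin{lem}\label{pot}
Let $\nu$ be a probability measure with compact support and $I_f(\nu)<\infty$.
\begin{enumerate}
\item There is a compact $K\subset\supp\nu$ with $\nu(K)\ge1/2$ and $\phi_f(\nu|_K,\cdot)\le2DI_f(\nu)$ on $X$.
\item For $\epsilon>0$ there is a compact $K\subset\supp\nu$ with $\nu(K)>1-\epsilon$ such that $\phi_f(\tau,\cdot)$ is bounded and continuous on $X$ for every measure $\tau\le\nu|_K$.
\end{enumerate}
Consequently, in both cases and for all open $U$,
\begin{equation}\label{comp}
\gamma(U)\le\Gamma^\mu(U)\le4D\gamma(U).
\end{equation}
\end{lem}

\begin{proof}
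Let $K$ be compact and $y\in X$, and let $x$ be a point of $K$ nearest to $y$. Then $\rho(x,z)\le2\rho(y,z)$ for $z\in K$. Hence, for $\tau\le\nu|_K$ and $0<\delta\le\infty$,
\begin{equation}\label{near}
\int_{B(y,\delta)}\frac{d\tau(z)}{f(\rho(y,z))}\le D\sup_{x\in K}\int_{B(x,2\delta)}\frac{d\nu(z)}{f(\rho(x,z))}.
\end{equation}
For (1), take $\delta=\infty$ and $K=\{x\in\supp\nu\colon\phi_f(\nu,x)\le2I_f(\nu)\}$. This set is compact because potentials are lower semicontinuous, and $\nu(K)\ge1/2$ by Markov's inequality.

For (2), note that the integral on the right of \eqref{near} tends to $0$ with $\delta$ whenever $\phi_f(\nu,x)<\infty$. By Egorov's theorem the convergence is uniform on a compact set $K$ with $\nu(K)>1-\epsilon$. Then $\phi_f(\tau,\cdot)$ is the uniform limit, as $\delta\to0$, of the bounded continuous functions $y\mapsto\int f(\max\{\rho(y,z),\delta\})^{-1}d\tau(z)$.

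In the content case $\gamma=\Gamma^\mu$. In the energy case, a measure $\nu\in\A(U)$ of mass $a>0$ has $I_f(\nu/a)\le1/a$. This gives the left half of \eqref{comp}, and (1) gives the right half.
\end{proof}

\subsection{Essential Hausdorff content}
For a finite measure $\pi$ and $a>0$ we have
\begin{equation}\label{weak}
\HH^f_\infty\{x\colon\pi(B(x,2r))>af(r)\text{ for some }r>0\}\le D^4\pi(X)/a .
\end{equation}
Indeed, the radii involved are bounded because $f$ is unbounded. The $5r$-covering theorem \cite[Theorem 1.2]{hein} gives disjoint balls $B(x_i,2r_i)$ of this kind such that the balls $B(x_i,10r_i)$ cover the set, and $f(10r_i)\le D^4f(r_i)$.

\begin{lem}\label{frost}
We have $\Fr_f\le\HH^f_\infty$. For open $U$,
\[
(4D)^{-1}\Ca^\mu_f(U)\le\Fr^\mu_f(U)\le\HH^{\mu,f}_\infty(U)\le2D^4\Fr^\mu_f(U).
\]
\end{lem}

\begin{proof}
The upper bounds for $\Fr_f$ and $\Fr^\mu_f$ are the mass distribution principle. The bound for $\Ca^\mu_f$ follows from \eqref{comp} and $J_f\le\sup\phi_f$.

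For the last inequality assume $\Fr^\mu_f(U)<\infty$. Let $\mathcal F$ be the set of finite measures $\nu\ll\mu$ carried by $U$ with $J_f(\nu)\le1$. Their masses are at most $\Fr^\mu_f(U)$ by \eqref{test}. Start from $\nu_0=0$. Choose $\nu_{k+1}\ge\nu_k$ in $\mathcal F$ with mass within $2^{-k}$ of the supremum of the masses of such measures. The increasing limit $\nu$ is a maximal element of $\mathcal F$.

Fix $M>0$. Let $Z$ be the open set in \eqref{weak} for $(\pi,a)=(\nu,1/2)$, let $Z'$ be the one for $(\pi,a)=(\mu,M)$, and put $Y=U\setminus(Z\cup Z')$. A ball of radius $r$ which meets $Y$ has $\nu$-measure at most $f(r)/2$ and $\mu$-measure at most $Mf(r)$. Thus $\nu+(2M)^{-1}\mu|_Y\in\mathcal F$, and maximality forces $\mu(Y)=0$. By \eqref{weak}, $\HH^{\mu,f}_\infty(U)\le2D^4\nu(X)+D^4/M$. Now let $M\to\infty$.
\end{proof}

\subsection{Essential and ordinary quantities}
Consider the condition that, for some $c_0,r_0>0$,
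\begin{equation}\label{unif}
\gamma(B(x,r))\ge c_0f(r)\qquad(x\in X,\ 0<r\le r_0).
\end{equation}
If it holds in the energy case, then it holds in the content case.

\begin{lem}\label{ord}
Assume \eqref{unif}, and let $U$ be open. In the energy case, $\Ca^\mu_f(U)=\Ca_f(U)$. In the content case, $\HH^f_\infty(U)\le(D+2D^4/c_0)\HH^{\mu,f}_\infty(U)$.
\end{lem}

\begin{proof}
\emph{Energy case.} Let $\nu$ be a probability measure of finite energy with compact support in $U$. For small $r$, split $\supp\nu$ into finitely many Borel sets $P_i\subset B(x_i,r)\subset U$. Choose probability measures $\lambda_i\ll\mu$ with compact support in $B(x_i,r)$ and $\|\lambda_i\|\le2/(c_0f(r))$, and put $\nu_r=\sum_i\nu(P_i)\lambda_i$. Then
\[
I_f(\nu_r)=\iint k_r\,d\nu\,d\nu,\qquad k_r(x,y)=\int\phi_f(\lambda_i,\cdot)\,d\lambda_j\quad(x\in P_i,\ y\in P_j).
\]
If $\rho(x,y)\ge8r$, all distances between $\supp\lambda_i$ and $\supp\lambda_j$ are within $4r$ of $\rho(x,y)$, so $k_r(x,y)\le D/f(\rho(x,y))$. Otherwise $k_r(x,y)\le2/(c_0f(r))\le2D^3/(c_0f(\rho(x,y)))$. Off the diagonal, which is $\nu\times\nu$-null, $k_r\to1/f(\rho)$ as $r\to0$. By dominated convergence $I_f(\nu_r)\to I_f(\nu)$.

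\emph{Content case.} Let the balls $B(x_j,r_j)$ cover almost all of $U$, with $\pi=\sum_jf(r_j)\delta_{x_j}$ finite. Take $x\in U\setminus\bigcup_jB(x_j,2r_j)$ and $r\le r_0$ with $B(x,r)\subset U$. If $B(x_j,r_j)$ meets $B(x,r)$, then $2r_j\le\rho(x,x_j)<r+r_j$, so $x_j\in B(x,2r)$. Hence $\pi(B(x,2r))\ge\HH^{\mu,f}_\infty(B(x,r))\ge c_0f(r)$. Apply \eqref{weak} with $a=c_0/2$ and add the balls $B(x_j,2r_j)$ to the cover.
\end{proof}

\begin{rem}\label{ahl}
Let $X$ be compact and $\mu$ Ahlfors $s$-regular, and let $\lambda$ be the normalised restriction of $\mu$ to $B(x,r)$. Then $\lambda(B(y,u))\le C(u/r)^s$ for all $y$ and $u$. If $f$ is subcritical and $r$ is small, then $f(u)\ge(u/r)^tf(r)$ for $u\le r$, so
\[
\phi_f(\lambda,y)\le\frac1{f(r)}+\sum_{k\ge0}\frac{\lambda(B(y,2^{-k}r))}{f(2^{-k-1}r)}\le\frac{C'}{f(r)} .
\]
Thus \eqref{unif} holds in both cases, and $I_f(\mu)<\infty$. Similarly, if $\mu(B(x,r))\asymp g(r)$ and $f/g$ is non-increasing, then $J_f(\lambda)\le C'/f(r)$, and \eqref{unif} holds in the content case.
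\end{rem}

\section{Proofs of Theorems \ref{main}--\ref{crit} and Corollaries \ref{reg}, \ref{balls}}

For Lebesgue measure, it is classical that a weak density condition can force a single set to have full capacity or content. This is known as instability, see \cite{hed,fer1,fer2}. Theorem \ref{crit} and Lemma \ref{local} may be read as instability theorems for arbitrary measures.

The proof of Theorem \ref{crit} has two steps. We first move a measure into $G$ at a bounded cost, by a separation argument in the style of Yan \cite{yan}. We then remove the cost by averaging over widely separated scales. On the interval, such averaging was used by Kleptsyn and Quintino \cite{kq}, who trace their construction to Ursell. The iteration in Lemma \ref{iter} follows the pattern of \cite{fal,kq}.

\begin{lem}\label{sep}
Let $G$ satisfy condition {\rm(b)} of Theorem \ref{crit}. Let $\sigma\ll\mu$ satisfy $\sigma(X)\le1$ and $N(\sigma)<\infty$, and let $\epsilon>0$. Then there are a measure $\tau\le\sigma$ with $\tau(X)\ge\sigma(X)-\epsilon$, and measures $\nu_j\ll\mu$ with compact supports in $G$, such that $\sup_j\|\nu_j\|<\infty$ and $\nu_j\to\tau$ weakly.
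\end{lem}

\begin{proof}
We claim that there is $\eta>0$ such that, for open $V$,
\begin{equation}\label{abs}
\gamma(G\cap V)\le\eta\quad\Longrightarrow\quad\sigma(V)\le\epsilon .
\end{equation}
Otherwise there are open sets $V_k$ with $\gamma(G\cap V_k)\le2^{-k}$ and $\sigma(V_k)>\epsilon$. Then $\limsup V_k$ contains a compact set $S$ with $\sigma(S)>0$. The open sets $U_m=\bigcup_{k\ge m}V_k$ contain $S$, and $\gamma(G\cap U_m)\le2^{1-m}$. By \eqref{comp} this contradicts (b).

Give the finite signed measures the topology of duality with the bounded continuous functions. Put
\[
\mathcal B=\eta^{-1}\A(G),\qquad\mathcal K=\Big\{g\sigma\colon0\le g\le1,\ \int g\,d\sigma\ge\sigma(X)-\epsilon\Big\}.
\]
Both sets are convex, and $0\in\mathcal B$. The set $\mathcal K$ is compact, being a continuous image of a weak$^*$ compact subset of $L^\infty(\sigma)$. It suffices to show that $\mathcal K$ meets the closure of $\mathcal B$.

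If it does not, the Hahn--Banach theorem gives a bounded continuous function $h$ and $a>0$ with
\[
\int h\,d\nu<a<\int h\,d\tau\qquad(\nu\in\mathcal B,\ \tau\in\mathcal K).
\]
Let $V=\{h>a\}$. Every $\nu\in\A(G\cap V)$ satisfies $a\nu(X)\le\int h\,d\nu<\eta a$, so $\gamma(G\cap V)\le\eta$. By \eqref{abs}, the measure $\tau=\sigma|_{X\setminus V}$ lies in $\mathcal K$. But $\int h\,d\tau\le a\tau(X)\le a$, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{crit}}:
If (a) holds and $S$, $\sigma$ are as in (b), then $\Gamma^\mu(G\cap U)=\Gamma^\mu(U)\ge1/N(\sigma)$ for every open $U\supset S$.

Assume (b). Let $U$ be open, let $\sigma\ll\mu$ be a probability measure with compact support in $U$ and $N(\sigma)<\infty$, and let $0<\epsilon<1/4$. We shall find $\omega\ll\mu$ with compact support in $G\cap U$ such that
\begin{equation}\label{goal}
1-3\epsilon\le\omega(X)\le1,\qquad N(\omega)\le N(\sigma)+2\epsilon .
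\end{equation}
Normalising $\omega$ and letting $\epsilon\to0$ then gives $\Gamma^\mu(G\cap U)\ge1/N(\sigma)$, which proves (a).

\smallskip
(i) \emph{Construction of measures.} In the energy case let $L$ be the compact set given by Lemma \ref{pot}(2) for $\sigma$. In the content case let $L=\supp\sigma$. Put $S=L\setminus G$. Choose a compact $K\subset L\cap G$ with $\sigma((L\cap G)\setminus K)<\epsilon$, and put $\sigma_0=\sigma|_K$. Apply Lemma \ref{sep} to $\sigma|_S$ to get $\tau$ and $\nu_j$. The measure $\omega_\infty=\sigma_0+\tau$ is at most $\sigma|_L$ and has mass at least $1-3\epsilon$. If $\tau=0$, take $\omega=\sigma_0$.

Suppose that $\tau\ne0$. Since $\tau$ is carried by $S$, the $\nu_j$-mass outside any fixed neighbourhood of $S$ tends to $0$. We restrict $\nu_j$ to closed neighbourhoods of $S$ which shrink slowly enough, rescale, and discard finitely many $j$. We may then assume that $\nu_j\to\tau$ weakly and that, with $K_j=\supp\nu_j$ and some $M<\infty$,
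\[
\nu_j(X)=\tau(X),\qquad\|\nu_j\|\le M,\qquad K_j\subset G\cap U,\qquad\max_{x\in K_j}\dist(x,S)\to0 .
\]
Each of $K$ and $K_j$ is at positive distance from $S$, since $S\cap G=\varnothing$. Put $\omega_j=\sigma_0+\nu_j$. We shall take
\[
\omega=\frac1m\sum_{i=1}^m\omega_{j_i}
\]
for a suitable sequence $j_1<j_2<\cdots$ and large $m$. Only the second inequality in \eqref{goal} needs proof.

\smallskip
(ii) \emph{The energy case.} Write $I(\alpha,\beta)=\int\phi_f(\alpha,\cdot)\,d\beta$, which is symmetric. The potential of $\omega_\infty$ is bounded and continuous, so
\[
I(\omega_j,\omega_\infty)\to I_f(\omega_\infty)\le I_f(\sigma).
\]
For fixed $i$, the potential of $\omega_i$ is bounded and continuous on a closed neighbourhood of $S$, and this neighbourhood contains $K_j$ for large $j$. Hence $I(\omega_i,\omega_j)\to I(\omega_i,\omega_\infty)$ as $j\to\infty$. We can therefore choose the $j_i$ inductively so that
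\[
I(\omega_{j_i},\omega_\infty)<I_f(\sigma)+\epsilon,\qquad I(\omega_{j_i},\omega_{j_l})<I_f(\sigma)+\epsilon\quad(i<l).
\]
The diagonal terms satisfy $I_f(\omega_j)\le\|\sigma_0\|+M<\infty$. Thus $I_f(\omega)\le I_f(\sigma)+\epsilon+(\|\sigma_0\|+M)/m$.

\smallskip
(iii) \emph{The content case.} Let $\supp\sigma$ lie in a ball of radius $R$. Then $\sigma(B(y,r))\le J_f(\sigma)f(\min\{r,R\})$ for all $y,r$. Convergence in the L\'evy--Prokhorov metric gives $\eta_j\to0$ with $\nu_j(B(y,r))\le\tau(B(y,r+\eta_j))+\eta_j$ for all $y,r$. Since $r\mapsto f(\min\{r,R\})$ is uniformly continuous, there are $\theta_j\to0$ such that
\begin{equation}\label{coarse}
\omega_j(B(y,r))\le\sigma(B(y,r+\eta_j))+\eta_j\le J_f(\sigma)f(r)+\theta_j\qquad(y\in X,\ r>0).
\end{equation}
Put $\delta_1=1$. Given $\delta_i$, choose $j_i$ so large that $\theta_{j_i}\le\epsilon f(\delta_i)$ and every point of $K_{j_i}$ is within $\delta_i$ of $S$. Then choose $\delta_{i+1}>0$ with $3\delta_{i+1}<\dist(K_{j_i},S)$. The $\delta_i$ decrease, and
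\begin{equation}\label{apart}
\dist(K_{j_i},K_{j_l})>2\delta_{i+1}\qquad(i<l).
\end{equation}

Let $B$ be a ball of radius $r$. If $\delta_i\le r$, then $\omega_{j_i}(B)\le(J_f(\sigma)+\epsilon)f(r)$ by \eqref{coarse}. At most one index satisfies $\delta_{i+1}\le r<\delta_i$. Among the indices with $r<\delta_{i+1}$, at most one has $K_{j_i}\cap B\neq\varnothing$, by \eqref{apart}, and the others have $\omega_{j_i}(B)=\sigma_0(B)\le J_f(\sigma)f(r)$. For the at most two exceptional indices we use $\omega_{j_i}(B)\le(J_f(\sigma)+M)f(r)$. Thus $J_f(\omega)\le J_f(\sigma)+\epsilon+2M/m$.

In both cases \eqref{goal} holds for large $m$. $\hfill\square$

\begin{lem}\label{iter}
Let $G_j\in\LL$ be open for $j\ge1$, and let $F=\bigcap_jG_j$. Then $F\in\LL$, and $\Gamma(F\cap U)\ge\Gamma^\mu(U)$ for every open $U$.
\end{lem}

\begin{proof}
Let $0<a<\Gamma^\mu(U)$ and $U_0=U$. Suppose that $U_{j-1}$ is open and $\Gamma^\mu(U_{j-1})>a$. Then $\Gamma^\mu(G_j\cap U_{j-1})>a$. So there is a probability measure $\nu_j\ll\mu$ with compact support $K_j\subset G_j\cap U_{j-1}$ and $N(\nu_j)<1/a$. Let $U_j$ be the open $\delta$-neighbourhood of $K_j$, with $\delta\le1/j$ so small that $\overline{U_j}\subset G_j\cap U_{j-1}$. Then $\Gamma^\mu(U_j)>a$, and the construction continues.

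Since $K_l\subset U_j$ for $l\ge j$, the set $\bigcup_jK_j$ is totally bounded. Its closure $T$ is therefore compact. The compact sets $T\cap\overline{U_j}$ decrease to a compact set $K\subset F\cap U$. A weak limit point $\nu$ of $\{\nu_j\}$ is a probability measure on $K$ with $N(\nu)\le1/a$. Hence $\Gamma(F\cap U)\ge a$.

If $G\supset F$ is open, then $K_j\subset T\cap\overline{U_j}\subset G\cap U$ for large $j$. Hence $\Gamma^\mu(G\cap U)>a$. Letting $a\uparrow\Gamma^\mu(U)$ proves both claims.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{size}}:
A countable intersection of members of $\LL$ is a countable intersection of open members of $\LL$. So Lemmas \ref{iter} and \ref{frost} give everything except the last assertion.

Suppose that $\mu(B(x,r))/f(r)\to0$ on a subset of $U$ of measure $b>0$, and let $\eta>0$. There are $\delta>0$ and finitely many disjoint compact sets $S_i\subset U$, of diameter less than $\delta$ and total measure at least $b/2$, such that $\mu(B(x,2r))\le\eta f(r)$ for $x\in S_i$ and $r\le\delta$. If $B(y,r)$ meets $S_i$ at $x$, then $S_i\cap B(y,r)\subset B(x,2\min\{r,\delta\})$. Hence $J_f(\mu|_{S_i})\le\eta$. Choose disjoint open sets $U_i$ with $S_i\subset U_i\subset U$. By Lemma \ref{iter},
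\[
\HH^f(F\cap U)\ge\sum_i\Fr_f(F\cap U_i)\ge\sum_i\Fr^\mu_f(U_i)\ge\sum_i\frac{\mu(S_i)}\eta\ge\frac b{2\eta}.
\]
Now let $\eta\to0$. $\hfill\square$

\medskip
The next lemma is a pointwise form of Theorem \ref{main}, in which the constant may depend on the point.

\begin{lem}\label{local}
Let $G$ be open. Suppose that for $\mu$-almost every $x$ there is $c(x)>0$ such that $x$ lies in balls $B$ of arbitrarily small radius with $\Gamma^\mu(G\cap B)\ge c(x)\mu(5B)$. Then $G\in\LL$.
\end{lem}

\begin{proof}
We verify (b). Let $S$ and $\sigma$ be as in that condition. Some non-zero restriction $g\mu$ of $\sigma$ has $\|g\mu\|<\infty$; in the energy case this is Lemma \ref{pot}(1). For $c>0$, the points at which we may take $c(x)=c$ form a $G_\delta$ set $Y_c$. For small $c$, the set $S\cap Y_c\cap\{g\ge c\}$ contains a compact set $S'$ with $\mu(S')>0$. Note that $\|\mu|_{S'}\|<\infty$.

Let $U\supset S$ be open. Cover $S'$ by finitely many balls $B\subset U$ with $\Gamma^\mu(G\cap B)\ge c\mu(5B)$. Go through these balls in order of decreasing radius, and keep a ball if its double is disjoint from the doubles of those already kept. We obtain balls $B_i$, of radii $r_i$, such that the $2B_i$ are disjoint and the $5B_i$ cover $S'$. Split $S'$ into Borel sets $S_i\subset5B_i$. By \eqref{comp} there are measures $\nu_i\ll\mu$ with compact support in $G\cap B_i$ such that
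\[
\nu_i(X)=\mu(S_i),\qquad\|\nu_i\|\le8D/c .
\]

Fix $y\in X$. It lies in $2B_i$ for at most one $i$. For every other $i$ we have $d_i=\dist(y,B_i)\ge r_i$, so all points of $S_i$ are within $d_i+6r_i\le7d_i$ of $y$. For these $i$ it follows that
\[
\phi_f(\nu_i,y)\le D^3\phi_f(\mu|_{S_i},y),\qquad\nu_i(B(y,r))\le\mu(S_i\cap B(y,7r))\quad(r>0).
\]
Summing over $i$ gives $\|\sum_i\nu_i\|\le8D/c+D^3\|\mu|_{S'}\|$ in both cases. Therefore
\[
\Gamma^\mu(G\cap U)\ge\frac{\mu(S')}{8D/c+D^3\|\mu|_{S'}\|},
\]
and this bound does not depend on $U$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}}:
In both parts $\Gamma^\mu(E_n)\ge c'\mu(5B_n)$ for some $c'>0$; in part (2) this follows from Lemma \ref{frost}. Almost every point lies in infinitely many $B_n$, so Lemma \ref{local} applies to $G_m=\bigcup_{n\ge m}E_n$ for every $m$. By Lemma \ref{iter}, $\limsup E_n=\bigcap_mG_m\in\LL$. $\hfill\square$

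\medskip
\noindent\textbf{Proof of Corollaries \ref{reg} and \ref{balls}}:
By Remark \ref{ahl} and Lemma \ref{ord}, $\Ca^\mu_f=\Ca_f$ on open sets. Also $\mu(5B_n)\le C\mu(B_n)$. In view of Lemma \ref{frost}, both parts of Theorem \ref{main} apply. Since $r^s/f(r)\to0$, Theorem \ref{size} gives \eqref{full}.

If $t$ satisfies \eqref{hlycond}, then $t<s$, since otherwise the integrals are infinite. The second inequality in \eqref{test}, with $\nu=\mu|_{E_n}$, then gives $\Ca_t(E_n)\ge c\mu(B_n)$.

For Corollary \ref{balls}, put $E_n=B(x_n,r_n)$ and $B_n=B(x_n,f(r_n)^{1/s})$. For large $n$ we have $E_n\subset B_n$ and $\Ca_f(E_n)\ge c_0f(r_n)\ge c\mu(B_n)$. $\hfill\square$

\begin{rem}\label{compare}
(1) Let $X$ be compact, let $\mu(B(x,r))\asymp g(r)$ with $g$ doubling, and let $f/g$ be non-increasing. By Remark \ref{ahl}, Lemma \ref{ord} and Theorems \ref{main} and \ref{size}, the condition $\HH^f_\infty(E_n)\ge c\mu(B_n)$ implies $\HH^f_\infty(B\cap\limsup E_n)\ge c'\HH^f_\infty(B)$ for all balls $B$. This is He's theorem \cite[Theorem 2.5]{he1}. For $g(r)=r^s$ and $f(r)=r^t$, this content bound implies the bound on net contents that characterises $\G^t(X)$ in \cite{ns}. Letting $t\uparrow\lambda$ recovers \cite[Theorem 1.1]{hly}.

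(2) Full capacity does not follow from such content bounds. In $[0,1]^2$, the union of a dense sequence of horizontal segments of length one has Riesz $1$-capacity zero. So it lies in a $G_\delta$ set $F$ of $1$-capacity zero \cite{lan}. Yet $\HH^1_\infty(F\cap B)\ge c'\HH^1_\infty(B)$ for all balls $B$.
\end{rem}

In $\R^d$, Daviaud \cite{dav} avoids enlarging the balls by assuming a covering property. Theorem \ref{crit} handles this hypothesis too.

\begin{pro}\label{ac}
Let $X=\R^d$ with any norm, and let $B_n$ be closed balls. Suppose that there is $b>0$ such that, for every $m$, every open set $U$ contains finitely many disjoint balls $B_n$ with $n\ge m$ and total measure at least $b\mu(U)$. If $E_n\subset B_n$ are open and $\HH^{\mu,f}_\infty(E_n)\ge c\mu(B_n)$, then $\limsup E_n\in\G^f_\mu(X)$.
\end{pro}

\begin{proof}
We verify (b) for $G_m=\bigcup_{n\ge m}E_n$. As in Lemma \ref{local}, choose a compact $S'\subset S$ with $\mu(S')>0$ and $J_f(\mu|_{S'})<\infty$. Shrink the given open set $U\supset S$ to an open set $U'\supset S'$ with $\mu(U'\setminus S')\le b\mu(S')/2$. The disjoint balls $B_n\subset U'$ given by the hypothesis satisfy $\sum\mu(S'\cap B_n)\ge b\mu(S')/2$.

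By Lemma \ref{frost}, each corresponding $E_n$ contains the compact support of a measure $\nu_n\ll\mu$ with mass $\mu(S'\cap B_n)$ and $J_f(\nu_n)\le4D^4/c$. By comparing volumes, $B(y,r)$ meets at most $3^d$ of these balls of radius at least $r$. The smaller ones that it meets lie in $B(y,3r)$. Thus $J_f(\sum\nu_n)\le4\cdot3^dD^4/c+D^2J_f(\mu|_{S'})$, and (b) follows. Lemma \ref{iter} completes the proof.
\end{proof}

If $f(r)=r^t$ and $t$ is less than the lower Hausdorff dimension of $\mu$, Theorem \ref{size} now gives $\HH^t(\limsup E_n)=\infty$. This implies the dimension bound of \cite{dav}.

\begin{rem}\label{star}
Theorem \ref{main} is false with $\mu(B_n)$ in place of $\mu(5B_n)$. Take integers $n_k\ge8$, and let $X=\prod_{k\ge1}\{0,\dots,n_k-1\}$ with the uniform product measure $\mu$. Put $M_k=n_1\cdots n_k$, $M_0=1$ and $\delta_k=2^{k-1}/M_{k-1}$. If $x$ and $y$ first differ at the index $k$, let $\rho(x,y)=\delta_k$ when one of $x_k,y_k$ is $0$, and $\rho(x,y)=2\delta_k$ otherwise. Since $\delta_{k+1}\le\delta_k/4$, this is a metric, and $X$ is compact. Moreover $\phi_1(\mu,y)\le\sum_k(M_{k-1}\delta_k)^{-1}=2$.

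For a word $w$ of length $k-1$ and $j\ne0$, the union of cylinders $B=[wj]\cup[w0]$ is a ball of radius $3\delta_k/2$. For each $k$ these balls cover $X$. The open set $E=[w0]\subset B$ satisfies $\Ca^\mu_1(E)\ge\mu(E)/2=\mu(B)/4$. However, at level $k$ there are only $M_{k-1}$ distinct sets $E$, each of diameter at most $2^{k+1}/M_k$. If $n_k$ grows fast enough, their limsup set has Hausdorff dimension $0$.
\end{rem}

\section{Applications}

The convergence halves of the zero--full laws below follow from a standard observation. For open sets $A_n$,
\begin{equation}\label{bc}
\sum_n\Ca_f(A_n)<\infty\quad\Longrightarrow\quad\Ca_f(\limsup A_n)=0 .
\end{equation}
Indeed, otherwise Lemma \ref{pot}(1) gives a non-zero finite measure $\nu$ on $\limsup A_n$ with $\phi_f(\nu,\cdot)\le1$. Then $\nu(A_n)\le\Ca_f(A_n)$, which contradicts the Borel--Cantelli lemma. Note also that $\Ca_f(B(x,r))\le f(2r)\le Df(r)$.

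\subsection{Well approximable points}
Let $X=[0,1]^d$ with the Euclidean metric and Lebesgue measure $\mu$. Let $\psi\colon\mathbb N\to[0,\infty)$ tend to $0$. Write $W(\psi)$ for the set of $x\in X$ such that $|x-p/q|<\psi(q)$ for infinitely many $(p,q)\in\mathbb Z^d\times\mathbb N$ with $p/q\in X$ and $\gcd(p_i,q)=1$ for all $i$. Let $\varphi$ be Euler's function. The Duffin--Schaeffer conjecture, proved in \cite{pv} for $d\ge2$ and in \cite{km} for $d=1$, implies that $\mu(W(\psi))=1$ whenever $\sum_q(\varphi(q)\psi(q))^d=\infty$. Its version for Hausdorff measures is in \cite{bv}. We obtain the version for capacities.

\begin{thm}\label{ds}
Let $f$ be subcritical and let $U\subset X$ be open. Then
\[
\Ca_f(W(\psi)\cap U)=
\begin{cases}
0&\text{if }\sum_q\varphi(q)^df(\psi(q))<\infty,\\
\Ca_f(U)&\text{if }\sum_q\varphi(q)^df(\psi(q))=\infty.
\end{cases}
\]
In the second case $W(\psi)\in\CC^f_\mu(X)$.
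\end{thm}

\begin{proof}
For $q\ge2$ there are $\varphi(q)^d$ admissible points $p/q$, so the first case follows from \eqref{bc}. In the second case $W((f\circ\psi)^{1/d})$ has full measure, and Corollary \ref{balls} applies.
\end{proof}

For $d=1$, $\psi(q)=q^{-2}e^{-q}$ and the kernel $\log^2|x-y|$ near the diagonal, Bazarbaev and Rakhimov \cite{br} proved positivity of the capacity of the corresponding limsup set, using prime denominators. Theorem \ref{ds} shows that this capacity is full.

Kleptsyn and Quintino \cite{kq} studied the uniform $G_\delta$ sets
\[
S=\limsup_{n\to\infty}\bigcup_{j=0}^{n-1}\Big(\frac{2j+1}{2n}-\frac{r_n}2,\ \frac{2j+1}{2n}+\frac{r_n}2\Big),\qquad 0<r_n<\frac1n .
\]
For $r_n=e^{-n^\alpha}$ they showed that the logarithmic capacity of $S$ is zero if $\alpha>2$, and equals that of $[0,1]$ if $\alpha<2$. After their Theorem 1.2 they asked what happens at $\alpha=2$, and predicted full capacity. Quintino \cite{qu} treated the analogous borderline case for random centres. The next result confirms the prediction and covers every monotone sequence.

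\begin{cor}
Let $r_n$ be non-increasing. Then $S$ has the logarithmic capacity of $[0,1]$ if $\sum_nn/|\log r_n|=\infty$, and has logarithmic capacity zero otherwise.
\end{cor}

\begin{proof}
Let $f(r)=1/\log(e/r)$ for $0<r\le1$ and $f(r)=r$ for $r\ge1$. This gauge is subcritical. For a probability measure $\nu$ on $[0,1]$, the logarithmic energy is $I_f(\nu)-1$, so it suffices to consider $\Ca_f$. The convergence case, already in \cite{kq}, follows from \eqref{bc}.

In the divergence case put $\psi(2n)=r_n/2$, and $\psi(q)=0$ for odd $q$. Then $W(\psi)\subset S$. We have $\sum_{n\le Q}\varphi(2n)\ge\sum_{n\le Q}\varphi(n)\ge c\sum_{n\le Q}n$ for all $Q$. Since $f(r_n/2)$ is non-increasing, partial summation gives
\[
\sum_n\varphi(2n)f(r_n/2)\ge c\sum_nnf(r_n/2)=\infty .
\]
Now apply Theorem \ref{ds}.
\end{proof}

\subsection{Random covering sets}
Let $X$ be compact and $\mu$ Ahlfors $s$-regular. A stationary process $\{\xi_n\}$ with law $\mu$ is exponentially mixing if there are $C>0$ and $\theta<1$ such that $|\mathbb P(\xi_1\in B\mid H)-\mu(B)|\le C\theta^n$ for all $n$, all balls $B$ and all events $H\in\sigma(\xi_{n+1},\xi_{n+2},\dots)$ of positive probability. For such a process, Hu and Li \cite{hl} proved that $\mu(\limsup B(\xi_n,R_n))=1$ almost surely whenever $R_n\downarrow0$ and $\sum R_n^s=\infty$. Taking $R_n=f(r_n)^{1/s}$ in Corollary \ref{balls}, and using \eqref{bc}, we sharpen the corresponding application in \cite{hly}.

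\begin{thm}
Let $\{\xi_n\}$ be exponentially mixing, let $r_n\downarrow0$ and let $f$ be subcritical. Put $E=\limsup B(\xi_n,r_n)$. If $\sum f(r_n)<\infty$, then $\Ca_f(E)=0$. Otherwise, almost surely $E\in\CC^f_\mu(X)$ and \eqref{full} holds for all non-empty open $U$.
\end{thm}

On the torus we can allow arbitrary shapes. For independent translates, the dimension was found in \cite{fjjs} and a criterion for Hausdorff content in \cite{eb}. Here is the criterion for capacity. No assumption is made on the diameters.

\begin{thm}
Let $X=\mathbb T^d$ with Lebesgue measure $\mu$, and let $f$ be subcritical. Let $A_n\subset X$ be open, let $\xi_n$ be pairwise independent with law $\mu$, and put $E=\limsup(A_n+\xi_n)$. If $\sum\Ca_f(A_n)<\infty$, then $\Ca_f(E)=0$. Otherwise, almost surely $E\in\CC^f_\mu(X)$ and $\Ca_f(E\cap U)=\Ca_f(U)$ for all open $U$.
\end{thm}

\begin{proof}
The first claim is \eqref{bc}. For the second, discard the empty $A_n$ and put $a_n=\Ca_f(A_n)$, so that $0<a_n\le f(\diam X)$. By Lemma \ref{ord} there is a probability measure $\lambda_n\ll\mu$ on $A_n$ with $I_f(\lambda_n)\le2/a_n$. Its translate $\tilde\lambda_n$ by $\xi_n$ has mean $\mu$. Fix $m$ and put
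\[
G_m=\bigcup_{n\ge m}(A_n+\xi_n),\qquad s_k=\sum_{n=m}^ka_n,\qquad\nu_k=\frac1{s_k}\sum_{n=m}^ka_n\tilde\lambda_n .
\]
By pairwise independence, for continuous $h$,
\[
\mathbb E\,I_f(\nu_k)\le I_f(\mu)+\frac2{s_k},\qquad\operatorname{Var}\int h\,d\nu_k\le\frac{f(\diam X)\sup|h|^2}{s_k}.
\]
Pass to a subsequence along which $\sum1/s_k<\infty$. Testing on a countable dense set of functions $h$ shows that $\nu_k\to\mu$ weakly, almost surely. By Fatou's lemma, $\Lambda=\liminf I_f(\nu_k)<\infty$ almost surely. On this event, \eqref{test} gives
\[
\Ca^\mu_f(G_m\cap U)\ge\limsup_k\frac{\nu_k(U)^2}{I_f(\nu_k)}\ge\frac{\mu(U)^2}\Lambda\qquad\text{for all open }U .
\]
Hence $G_m$ satisfies condition (b) of Theorem \ref{crit}. Lemmas \ref{iter} and \ref{ord} finish the proof.
\end{proof}

\subsection{Self-similar measures}
Let $\mu=\sum_ip_i\,\mu\circ T_i^{-1}$ be a self-similar measure on $\R^d$, with finitely many contracting similarities $T_i$ and weights $p_i>0$. Let $X=\supp\mu$. We assume no separation condition, and $\mu$ need not be doubling. By \cite{fh}, the local dimension of $\mu$ exists and equals a constant $\dim\mu$ almost everywhere. Daviaud \cite{dav} obtained dimension bounds in this setting, and the rescaling of $\mu$ used below is in the spirit of his estimate of essential contents.

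\begin{thm}
Let $0<t<\dim\mu$. Let $B_n$ be balls of $X$ with radii tending to $0$ and $\mu(\limsup B_n)=1$. Let $E_n\subset B_n$ be open in $X$, put $E=\limsup E_n$, and let $U$ be a non-empty open subset of $X$.
\begin{enumerate}
\item If $\Ca_t(E_n)\ge c\mu(5B_n)$ for all $n$, then $E\in\CC^t_\mu(X)$ and $\Ca_t(E\cap U)=\Ca_t(U)$.
\item If $\HH^t_\infty(E_n)\ge c\mu(5B_n)$ for all $n$, then $E\in\G^t_\mu(X)$ and $\HH^t(E\cap U)=\infty$.
\end{enumerate}
Both conclusions hold if the $E_n$ are balls of $X$ whose radii $r_n\to0$ satisfy $r_n^t\ge c\mu(5B_n)$.
\end{thm}

\begin{proof}
Take $t<t'<\dim\mu$. There is a compact set of positive measure on which $\mu(B(x,r))\le Cr^{t'}$ for all $r$. The normalised restriction $\sigma$ of $\mu$ to this set has bounded $t$-potential on $\R^d$.

A small ball $B(x,r)$ of $X$ contains $T(X)$ for some composition $T$ of the $T_i$ with contraction ratio comparable to $r$. The measure $\sigma\circ T^{-1}$ is absolutely continuous with respect to $\mu$, and its $t$-potential is at most $C'r^{-t}$. So \eqref{unif} holds in both cases. Also $\mu(B(x,r))/r^t\to0$ almost everywhere, and $\mu(U)>0$. The theorem now follows from Lemma \ref{ord} and Theorems \ref{main} and \ref{size}.
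\end{proof}

\end{document}
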